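\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Sharp Instability Exponent]{The Sharp Instability Exponent of an Inverse Problem for the Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time-independent potential in the wave equation is to be recovered from sources and receivers in an open set, which a hyperplane separates from the support of the potential. An obstacle may be present on the side of the measurements. Under an a priori bound on $\delta$ additional derivatives, we show that the best modulus of continuity is comparable to $\abs{\log s}^{-\delta}$ once the observation time exceeds an explicit threshold. For real potentials we obtain the same modulus, up to a power of $\log\abs{\log s}$, at every time above the threshold for uniqueness.
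\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and a compact, possibly empty obstacle $\mathcal O\subset\RR^n$ whose complement $U$ is connected. Fix also nonempty open sets $\Xi,\Sigma\Subset U$. Our only geometric assumption is that
\begin{equation}\label{eq:sep}
\text{some hyperplane strictly separates $\bar\Sigma$ from $\mathcal O\cup\bar\Xi$.}
\end{equation}
Write $\Box=\partial_t^2-\Delta$. For $q\in L^\infty(U)$, let $u=S_qf$ be the finite energy solution of
\[
(\Box+q)u=f\ \text{ in }\RR\times U,\qquad u|_{t<0}=0,\qquad u(t,\cdot)\in H^1_0(U).
\]
Given $T>0$, we measure on $\Omega=(0,T)\times\Xi$. The data is the operator $\Lambda_q=\one_\Omega S_q\one_\Omega$ on $L^2(\Omega)$.

Let $M,\delta>0$ and $\mu\in\RR$ with $m\coloneqq\mu+\delta>n/2$. For $\mathbb F\in\{\RR,\CC\}$ put
\begin{align*}
K_{\mathbb F}&=\{q\in H^m(\RR^n;\mathbb F):\ \supp q\subset\bar\Sigma,\ \norm q_{H^m}\le M\},\\
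\omega_{\mathbb F}(s)&=\sup\{\norm{q_1-q_2}_{H^\mu}:\ q_1,q_2\in K_{\mathbb F},\ \norm{\Lambda_{q_1}-\Lambda_{q_2}}\le s\}.
\end{align*}
Thus $\omega_{\mathbb F}$ is the smallest nondecreasing function $\omega$ for which $\norm{q_1-q_2}_{H^\mu}\le\omega(\norm{\Lambda_{q_1}-\Lambda_{q_2}})$ holds on $K_{\mathbb F}$. Our purpose is to find its order as $s\to0$.

For an open set $Y\supset\Xi$, let $d_Y(x)$ be the infimum of the lengths of paths in $Y$ from $\Xi$ to $x$. With $V=U\setminus\bar\Sigma$, define
\[
T_*=2\max_{\bar\Sigma}d_U,\qquad
T_0=\inf_{\Sigma\Subset D\Subset U}\Big(\diam D+2\max_{\partial D}d_V\Big),
\]
where $D$ ranges over open sets. Taking $D$ convex shows that $T_0<\infty$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:sep}. The following estimates hold for small $s>0$.
\begin{enumerate}
\item[(a)] For every $T>0$,
\[
\omega_\CC(s)\gtrsim\abs{\log s}^{-\delta},\qquad
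\omega_\RR(s)\gtrsim\big(\abs{\log s}\,\log\abs{\log s}\big)^{-\delta}.
\]
\item[(b)] Suppose that $2\mu+\delta\ge-1$, as is the case whenever $\mu\ge0$. Then
\[
\omega_\CC(s)\lesssim\abs{\log s}^{-\delta}\ \text{ if }T>T_0,\qquad
\omega_\RR(s)\lesssim\abs{\log s}^{-\delta}\ \text{ if }T>T_*.
\]
\end{enumerate}
\end{theorem}

The time $T_*$ cannot be lowered. By finite speed of propagation, a potential supported in $\{d_U>T/2\}$ has the same data as $q=0$, so uniqueness fails for $T<T_*$.

The closest earlier result is due to Busch, Lassas, Oksanen and Salo \cite[Thm.~1.1]{BLOS}. For $\mathcal O=\overline{B_1(0)}$, $\Sigma\Subset B_r(2e_1)$, $\Xi\Subset B_r(-2e_1)$ and $r<1$, they prove the lower bound $\abs{\log s}^{-\delta(6n+7)/n}$. Their setting is contained in ours: their $T'$ is our $T$, their outer boundary is not reached by the waves, and their Sobolev norms are equivalent to ours on functions supported in $\bar\Sigma$. Whether their potentials are taken real or complex, Theorem~\ref{thm:main} replaces the exponent $\delta(6n+7)/n$ by the optimal exponent $\delta$. It also shows that no obstacle is needed.

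In their geometry $T_0<16$, so that
\[
\omega_\CC(s)\asymp\abs{\log s}^{-\delta}\qquad\text{for }T\ge16,\quad 2\mu+\delta\ge-1.
\]
Indeed, take $D=B_r(2e_1)$. For a suitable unit vector $e\perp e_1$, a given point of $\partial D$ is reached from $\Xi$ by way of $-2e_1$, $e-e_1$, $e+2e_1$, $re+2e_1$ and a circular arc. After moving this path slightly off $\mathcal O$ we get $d_V\le4+\sqrt2+\pi/2<7$ on $\partial D$.

Three points are not settled here. For real potentials, the two bounds differ by the factor $(\log\abs{\log s})^\delta$. For complex potentials, we prove no upper bound when $T_*<T\le T_0$. Finally, we do not know whether (a) is sharp in the weak norms with $2\mu+\delta<-1$.

The argument in \cite{BLOS} combines Gevrey smoothing in the shadow of $\mathcal O$ with the entropy method of Koch, R\"uland and Salo \cite{KRS}. We instead write down potentials that oscillate parallel to the separating hyperplane, and translate the whole Born series into the complex domain. The oscillation then becomes exponential decay, while the incident waves stay bounded. The underlying principle, that complex potentials with one-sided spectrum are hard to see, is known from Mandache's example \cite{Ma} and from optics \cite{HAL,LM}. For (b), we pass from the data to the resolvent near $\Sigma$ at an imaginary frequency of size $\abs{\log s}$, with an error that is a power of $s$.

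Uniqueness for real potentials belongs to Belishev's Boundary Control method \cite{Be}; see \cite{Be26} for qualitative stability of its time-optimal version. With this method, Filippas and Oksanen \cite[Thm.~1.2]{FO} obtain log-log stability for smooth real potentials observed from a half-space. They impose no support condition, whereas (b) depends on one. For partial Dirichlet-to-Neumann data, there is a log-log estimate in \cite{BJY} and, for potentials known near the boundary, a logarithmic one in \cite{BCY}. From the Boundary Control method we borrow the Blagove\v s\v censki\u\i\ identity and regularized controls, as in \cite{BKLS,FO}. We also use the propagation of low-frequency smallness, proposed by Tataru and developed in \cite{BKL,LL}. The appendix derives the version we need from Tataru's Carleman estimate \cite{Ta}.

Several steps have antecedents in the Calder\'on problem, where logarithmic stability and its necessity are due to Alessandrini \cite{Al} and Mandache \cite{Ma}. Novikov \cite{No} obtained exponents that grow with the smoothness of the potentials. Continuing a difference of Green's functions in both variables, so as to lose only one logarithm, is an idea of Alessandrini and Kim \cite{AK}.

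\section{The Proof of Instability}

Unlabelled norms are $L^2$ norms or the corresponding operator norms, and $\langle u,v\rangle=\int uv$ is bilinear. The positive constants $C,c,\theta$ may change from line to line, and never depend on the particular potentials.

Let $A_q=-\Delta+q$ with Dirichlet conditions on $U$. Let $P_q(t)a$ solve $u''+A_qu=0$ with Cauchy data $(0,a)$. Then $P_q$ is odd in $t$, and $S_qf(t)=\int_0^tP_q(t-t')f(t')\,dt'$. Iterating Duhamel's formula gives $\norm{P_q(t)}\le\abs t\exp(\norm q_\infty^{1/2}\abs t)$, so
\[
R_q(\tau)\coloneqq(A_q-\tau^2)^{-1}=\int_0^\infty e^{i\tau t}P_q(t)\,dt,\qquad\Im\tau>\norm q_\infty^{1/2}.
\]
Both $P_q(t)$ and $R_q(\tau)$ are symmetric for $\langle\cdot,\cdot\rangle$. Hence
\begin{equation}\label{eq:res}
\langle f_2,(R_{q_1}-R_{q_2})f_1\rangle=\int(q_2-q_1)(R_{q_1}f_1)(R_{q_2}f_2).
\end{equation}

For the rest of this section, $\Im\tau=1$ and all potentials satisfy $\norm q_\infty\le1/2$. Since $\dist(\tau^2,[0,\infty))\ge\abs\tau\ge1$, the resolvent $G=(-\Delta-\tau^2)^{-1}$ on $\RR^n$ has norm at most $1$, and $\norm{R_q(\tau)}\le2/\abs\tau$. Integration by parts then shows that $R_q(\tau)\colon L^2\to H^1_0$ is bounded uniformly in $\tau$.

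By \eqref{eq:sep}, we can choose Euclidean coordinates and $r_0>0$ with $B_{r_0}\coloneqq B_{r_0}(0)\subset\Sigma$ and $\mathcal O\cup\bar\Xi\subset\{x_1<-4r_0\}$. Fix $\chi_0\in C_c^\infty(\{x_1<-4r_0\})$ equal to $1$ near $\mathcal O\cup\bar\Xi$. An \emph{incident wave} is a function $w=Gg$ with $\supp g\subset\supp\chi_0$ and $\norm g\le1$.

For $q$ supported in $B_{3r_0/2}$, consider the Born series
\[
\mathcal B(q;w_1,w_2)=\sum_{j\ge0}\langle w_2,q(-Gq)^jw_1\rangle.
\]
It is unchanged when $q,w_1,w_2$ are translated simultaneously. Since $\sum_{j\ge0}(j+1)2^{-j}=4$,
\begin{equation}\label{eq:lip}
\abs{\mathcal B(q;w_1,w_2)-\mathcal B(q';w_1,w_2)}\le4\norm{q-q'}_\infty\prod_{j=1}^2\norm{w_j}_{L^2(B_{3r_0/2})}.
\end{equation}
The first lemma removes the obstacle.

\begin{lemma}\label{lem:red}
Let $q_1,q_2$ be supported in $B_{r_0}$. Suppose that
\[
\abs{\mathcal B(q_1;w_1,w_2)-\mathcal B(q_2;w_1,w_2)}\le\eps\abs\tau^{n-2}
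\]
whenever $\Im\tau=1$ and $w_1,w_2$ are incident waves. Then $\norm{\Lambda_{q_1}-\Lambda_{q_2}}\le C\eps^{2/n}$.
\end{lemma}

\begin{proof}
Let $f_1,f_2\in L^2(\Xi)$ have norm $1$, and put $u_j=R_{q_j}f_j$ and $g_j=[\Delta,\chi_0]u_j$. Then $\norm{g_j}\le C$ and $(1-\chi_0)u_j=G_jg_j$, where $G_j=(-\Delta+q_j-\tau^2)^{-1}$ on $\RR^n$. Apply \eqref{eq:res} on $U$ and on $\RR^n$, and expand $G_j$ in a Neumann series:
\begin{align*}
\langle f_2,(R_{q_1}-R_{q_2})f_1\rangle&=\langle g_2,(G_1-G_2)g_1\rangle\\
&=\mathcal B(q_2;Gg_1,Gg_2)-\mathcal B(q_1;Gg_1,Gg_2).
\end{align*}
By \eqref{eq:res} the left side is also $O(\abs\tau^{-2})$. Therefore
\[
\norm{\one_\Xi(R_{q_1}-R_{q_2})\one_\Xi}\le C\min\big(\eps\abs\tau^{n-2},\abs\tau^{-2}\big)\le C\eps^{2/n}.
\]
Plancherel's theorem in $t$, applied to $e^{-t}\one_\Xi(S_{q_1}-S_{q_2})f$, gives the claim at the cost of a factor $e^T$.
\end{proof}

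Next we translate the incident waves. Fix $\beta\in(0,1]$ so that $x_1-y_1\ge\beta\abs{x_2-y_2}$ for $x\in B_{2r_0}$ and $y\in\supp\chi_0$. Choose $\sigma\in\{\pm1\}$ with $\sigma\Re\tau\ge0$. For either choice of sign, write
\[
\nu=\sigma e_1\pm\beta e_2,\qquad u^\zeta(x)=u(x+\zeta\nu),\qquad\DD_h=\{\zeta\in\CC:\abs\zeta\le h,\ \Im\zeta\ge0\}.
\]

\begin{lemma}\label{lem:shift}
If $w$ is an incident wave, then $\zeta\mapsto w^\zeta\in L^2(B_{3r_0/2})$ extends holomorphically from real $\zeta$ to $\DD_{r_0/8}$, where its norm is at most $C\abs\tau^{n/2-1}$.
\end{lemma}

\begin{proof}
With $z=\abs{x-y}$, the kernel of $G$ is
\[
\frac i4\Big(\frac\tau{2\pi z}\Big)^{n/2-1}H^{(1)}_{n/2-1}(\tau z).
\]
Let $x\in B_{3r_0/2}$ and $y\in\supp\chi_0$, and put $X=x+(\Re\zeta)\nu-y$ and $X'=(\Im\zeta)\nu$. Translation replaces $z$ by the principal square root of $\abs X^2-\abs{X'}^2+2iX\cdot X'$. Here $\abs X\ge2r_0$, $\abs{X'}\le r_0/4$, and $\sigma X\cdot X'\ge0$ by the choice of $\beta$. Thus $\Re z\ge r_0$ and $\sigma\Im z\ge0$, so that
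\[
\Im(\tau z)=\Re\tau\Im z+\Re z\ge r_0.
\]
The Hankel function is holomorphic and bounded on this half-plane.
\end{proof}

Fix $\chi\in C_c^\infty(B_{r_0};[0,1])$ equal to $1$ on $B_{r_0/2}$. We now give the two pairs of potentials.

\begin{proposition}\label{prop:pairs}
Let $\lambda$ be large and $0<\alpha\le1/2$. Define $q_1,q_2$ in one of the following ways.
\begin{enumerate}
\item[(i)] Put $k=\lambda$, $q_1=\alpha\chi\exp(-k\,x\cdot x+ikx_2)$ and $q_2=0$.
\item[(ii)] Put $h=r_0/(4\sqrt n\log(2\lambda))$, $k=\lambda/h$, and
\[
q_1=-q_2=\alpha\chi b\cos(kx_2),\qquad b(x)=\exp\Big(-\sum_{j=1}^n\cosh(x_j/h)\Big).
\]
\end{enumerate}
Then $\norm{\Lambda_{q_1}-\Lambda_{q_2}}\le Ce^{-c\lambda}$.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:red}. Fix $\tau$ and incident waves $w_1,w_2$, and put $N=\abs\tau^{n-2}$. Two facts are used in both cases.

First, if $\zeta$ is real and $\abs\zeta\le r_0/8$, then $\chi^\zeta-\chi$ vanishes where $\abs{x+\zeta\nu}\le r_0/4$. Second, by the two-constants theorem, a holomorphic function that is $O(N)$ on $\DD_h$ and $O(Ne^{-c\lambda})$ on $[-h,h]$ is $O(Ne^{-c'\lambda})$ at $ih/2$, with $c'>0$ independent of $h$.

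\emph{Case (i).} Let $Q(x)=\exp(-k\,x\cdot x+ikx_2)$, $\nu_2=\beta$ and $h=\min(r_0/8,\beta/4)$. For $\zeta\in\DD_h$,
\[
\abs{Q^\zeta}\le\exp\big(2k(\Im\zeta)^2-k\beta\Im\zeta\big)\le\exp(-k\beta\Im\zeta/2).
\]
By \eqref{eq:lip} and Lemma~\ref{lem:shift}, the function $F(\zeta)=\mathcal B(\alpha\chi Q^\zeta;w_1^\zeta,w_2^\zeta)$ is holomorphic and $O(N)$ on $\DD_h$, and $F(ih/2)=O(Ne^{-ck})$.

For real $\zeta$, translation invariance gives $F(0)=\mathcal B(\alpha\chi^\zeta Q^\zeta;w_1^\zeta,w_2^\zeta)$. Hence $F(\zeta)-F(0)=O(Ne^{-kr_0^2/16})$ by the first fact and \eqref{eq:lip}. The second fact gives $F(ih/2)-F(0)=O(Ne^{-ck})$. Thus $\mathcal B(q_1;w_1,w_2)=F(0)=O(Ne^{-ck})$.

\emph{Case (ii).} Since $\Re\cosh z\ge0$ for $\abs{\Im z}\le1$, we have $\abs{b^\zeta}\le1$ for $\zeta\in\DD_h$. The choice of $h$ ensures that $b(x)\le e^{-\lambda}$ for real $x$ with $\abs x\ge r_0/4$. For $\vartheta\in\RR$ set
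\[
F(\zeta,\vartheta)=\mathcal B\big(\alpha\chi b^\zeta\cos(kx_2+\vartheta);w_1^\zeta,w_2^\zeta\big)=\sum_{l\in\mathbb Z}F_l(\zeta)e^{il\vartheta}.
\]
Only Born terms with at least $\abs l$ factors of the potential contribute to $F_l$. So $F_l$ is holomorphic and $\abs{F_l}\le CN2^{-\abs l}$ on $\DD_h$.

For real $\zeta$, the argument of case (i) gives $F(0,\vartheta)=F(\zeta,\vartheta+k\nu_2\zeta)+O(Ne^{-\lambda})$. Therefore, uniformly in $l$,
\[
e^{ilk\nu_2\zeta}F_l(\zeta)-F_l(0)=O(Ne^{-\lambda}),\qquad\zeta\in[-h,h].
\]
The number $F_l(0)$ does not depend on $\nu$. For $l\ne0$ we may thus take $\nu_2$ with the sign of $l$, which makes the left side $O(N)$ on $\DD_h$. Evaluating at $ih/2$ and using $kh=\lambda$, we find
\[
\abs{F_l(0)}\le CN\big(e^{-\beta\lambda/2}+e^{-c\lambda}\big),\qquad l\ne0.
\]
The potentials $q_1,q_2$ correspond to $\vartheta=0,\pi$, and
\[
\abs{F(0,0)-F(0,\pi)}\le CN\sum_{l\ne0}\min\big(2^{-\abs l},e^{-c\lambda}\big)\le CNe^{-c\lambda/2}.\qedhere
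\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
In Proposition~\ref{prop:pairs}, $q_1$ is $\alpha ae^{ikx_2}$ or $\alpha a\cos(kx_2)$. Here $a=\chi b_0(\cdot/\ell)$ for a fixed positive Schwartz function $b_0$, and $\ell=k^{-1/2}$ or $\ell=h$. For large $\lambda$ we have $k^{-1/2}\le\ell\le1$ in both cases. Hence
\[
\norm a\asymp\ell^{n/2}\ge k^{-n/4},\qquad\norm a_{H^j}\le C_jk^{j/2}\quad(j\in\mathbb N).
\]
The frequencies $\abs\xi\ge k/2$ therefore contribute $O(k^{-\infty})$ to every Sobolev norm of $a$. It follows that $\norm{q_1}_{H^t}\asymp\alpha\ell^{n/2}k^t$ for each fixed $t\in\RR$.

Take $\alpha=c\ell^{-n/2}k^{-m}$ with $c$ small. Then $\alpha\le ck^{n/4-m}\le1/2$, $\norm{q_j}_{H^m}\le M$, and $\norm{q_1-q_2}_{H^\mu}\gtrsim k^{-\delta}$. If $\lambda=C\abs{\log s}$ with $C$ large, the data differ by at most $s$. Finally, $k\asymp\abs{\log s}$ in case (i). In case (ii) the potentials are real and $k\asymp\abs{\log s}\log\abs{\log s}$.
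\end{proof}

\section{The Proof of Stability}

Let $q_1,q_2\in K_\CC$ with $\norm{\Lambda_{q_1}-\Lambda_{q_2}}\le s$, where $s$ is small. Write $A_j=A_{q_j}$, $P_j=P_{q_j}$ and $R_j=R_{q_j}(i\rho)=(A_j+\rho^2)^{-1}$. Throughout, $\rho\ge\rho_0$ for a large constant $\rho_0$; in particular $\norm{R_j}\le1$.

A \emph{cut-off} now means a function $\chi\in C_c^\infty(U)$ equal to $1$ near $\bar\Sigma$. To it we attach
\[
E=\supp\nabla\chi\subset V,\qquad\mathcal N(\rho)=\norm{\one_E(R_1-R_2)\one_E}.
\]
We first bound $q_1-q_2$ in terms of $\mathcal N$.

\begin{proposition}\label{prop:cgo}
If $2\mu+\delta\ge-1$ and $b>\diam E$, then
\[
\norm{q_1-q_2}_{H^\mu}\le C\rho^{-\delta}+Ce^{b\rho}\mathcal N(\rho).
\]
\end{proposition}

\begin{proof}
Choose $\gamma>0$ with $b'\coloneqq(1+\gamma)\diam E<b$. For $\abs\xi\le\gamma\rho$, take a unit vector $e\perp\xi$ and put
\[
\zeta_{1,2}=\pm(\rho^2+\abs\xi^2/4)^{1/2}e-i\xi/2,\qquad\text{so that }\ \zeta_j\cdot\zeta_j=\rho^2.
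\]
On a fixed ball $B\Supset\supp\chi$ in $\RR^n$, there are solutions
\[
u_j=e^{\zeta_j\cdot x}(1+r_j),\qquad\norm{r_j}_{H^m(B)}\le C/\rho,
\]
of $(-\Delta+q_j+\rho^2)u_j=0$. This is the construction of \cite{SU} in the form given by H\"ahner \cite{Ha}, which we recall. Take a cube of fixed size containing $\bar B$, with one edge parallel to $e$. Use Fourier series that are antiperiodic in this direction and periodic in the others. Their frequencies $\xi'$ satisfy $\abs{e\cdot\xi'}\ge c$, so the symbol $\abs{\xi'}^2-2i\zeta_j\cdot\xi'$ has imaginary part of modulus at least $c\rho$. Since multiplication by $q_j$ is bounded on $H^m$, a Neumann series solves $(-\Delta-2\zeta_j\cdot\nabla)r_j=-q_j(1+r_j)$.

We have $\chi u_j=R_jf_j$, where $f_j=-[\Delta,\chi]u_j$ is supported in $E$. As $\Re\zeta_1=-\Re\zeta_2$ and $m>1$,
\[
\norm{f_1}\norm{f_2}\le C\rho^2e^{b'\rho}.
\]
Put $p=q_1-q_2$ and $r=\chi(r_1+r_2+r_1r_2)$, so that $\norm r_{H^m}\le C/\rho$. By \eqref{eq:res}, $\abs{\hat p(\xi)+\widehat{pr}(\xi)}\le C\rho^2e^{b'\rho}\mathcal N$. The Cauchy--Schwarz inequality, applied to $\hat p*\hat r$, gives
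\[
\abs{\hat p(\xi)}\le C\rho^2e^{b'\rho}\mathcal N+C\rho^{-1}\big(\langle\cdot\rangle^{-2m}*\abs{\hat p}^2\big)(\xi)^{1/2},\qquad\abs\xi\le\gamma\rho,
\]
where $\langle\xi\rangle=(1+\abs\xi^2)^{1/2}$. Since $2m>n$, we have $\langle\cdot\rangle^{-2m}*\langle\cdot\rangle^{-2m}\le C\langle\cdot\rangle^{-2m}$. Splitting $p=p_0+p_\infty$ at the frequency $\abs\xi=\gamma\rho$, we deduce
\[
\norm{p_0}_{H^{-m}}\le C\rho^2e^{b'\rho}\mathcal N+C\rho^{-1}\big(\norm{p_0}_{H^{-m}}+\norm{p_\infty}_{H^{-m}}\big).
\]
The a priori bound gives $\norm{p_\infty}_{H^t}\le C\rho^{t-m}$ for $t\le m$. Absorbing the term with $p_0$,
\[
\norm{p_0}_{H^{-m}}\le C\rho^2e^{b'\rho}\mathcal N+C\rho^{-2m-1}.
\]
By hypothesis $\mu+m+1\ge0$, so $\norm{p_0}_{H^\mu}\le C\rho^{\mu+m+1}\norm{p_0}_{H^{-m}}$. Together with $\norm{p_\infty}_{H^\mu}\le C\rho^{-\delta}$, this proves the claim.
\end{proof}

It remains to estimate $\mathcal N$. Put $P=P_1-P_2$ and $I(t)=\int_0^tP(t')\,dt'$, which is even in $t$. Testing the data on sources that are constant in time yields
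\begin{equation}\label{eq:data}
\norm{I(\cdot)f}_{L^2((-T,T)\times\Xi)}\le Cs\norm f,\qquad f\in L^2(\Xi).
\end{equation}
A \emph{kernel of width $\eta$} is an even, nonnegative $\phi\in C_c^\infty((-\eta,\eta))$ of integral $1$. Kernels act by convolution in $t$, and
\[
c_\phi\coloneqq\int\phi(t)e^{\pm\rho t}\,dt=\int\phi(t)\cosh(\rho t)\,dt\ge1.
\]
For complex potentials we continue the data around $\Sigma$.

\begin{proposition}\label{prop:complex}
If $0<t_1<T-2\max_Ed_V$, then $\mathcal N(\rho)\le C(s^\theta+e^{-t_1\rho})$.
\end{proposition}

\begin{proof}
Let $\ell=\max_Ed_V$, and fix $\eta>0$ with $3\eta<\min(T-2\ell-t_1,\dist(E,\Sigma))$. For a fixed kernel $\phi_0$ of width $\eta$ we have $\phi_0*P=\phi_0'*I$. So \eqref{eq:data} gives
\[
\norm{\one_\Xi(\phi_0*P)(t)\one_\Xi}\le Cs,\qquad\abs t\le T-\eta.
\]
For every $f\in L^2(U)$, the function $P(t)f$ solves $\Box u=0$ in $\RR\times V$. Proposition~\ref{prop:uc} provides a kernel $\phi_1$ of width $\eta$, independent of $f$, with
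\[
\norm{\one_E(\phi_1*\phi_0*P)(t)\one_\Xi}\le Cs^\theta,\qquad\abs t\le T-\ell-2\eta.
\]
By symmetry of $P(t)$ we may exchange $E$ and $\Xi$ here. A second application of Proposition~\ref{prop:uc} gives a kernel $\phi$ of width $3\eta$ with
\[
\norm{\one_E(\phi*P)(t)\one_E}\le Cs^\theta,\qquad\abs t\le t_1.
\]
Finite speed of propagation shows that $P(t)\one_E=0$ for $\abs t\le3\eta$. Consequently
\[
c_\phi\one_E(R_1-R_2)\one_E=\int_0^\infty e^{-\rho t}\one_E(\phi*P)(t)\one_E\,dt.
\]
Split the integral at $t_1$, and use $\norm{P(t)}\le Ce^{C\abs t}$ and $c_\phi\ge1$.
\end{proof}

When $T$ is close to $T_*$, there may be no time to go around $\Sigma$. For real potentials we can go through it. This requires three lemmas, the first of which is geometric. Let $\mathcal M=\{x\in U:d_U(x)<T/2\}$.

\begin{lemma}\label{lem:geo}
If $T>T_*$, there are a cut-off $\chi\in C_c^\infty(\mathcal M)$ and an open set $Y$ with $E\subset Y\Subset\mathcal M\setminus\bar\Sigma$, every component of which meets $\Xi$.
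\end{lemma}

\begin{proof}
Use coordinates $x=(x_1,x')$ with $\mathcal O\cup\bar\Xi\subset\{x_1<0\}$ and $\bar\Sigma\subset\{x_1>0\}$. Whenever $\mathcal O\cup\bar\Xi\subset\{x_1<a\}$, the map $\pi_a(x)=(\min(x_1,a),x')$ sends $U$ into $U$, fixes $\Xi$ and does not increase lengths. It thus sends $\mathcal M$ into $\mathcal M$. In particular, the compact set $\Sigma'=\bigcup_{a\ge0}\pi_a(\bar\Sigma)$ lies in $\mathcal M$.

We claim that every component $Z$ of $\mathcal M\setminus\Sigma'$ meets $\Xi$. If $Z$ contains a point with $x_1<0$, join it to $\Xi$ in $\mathcal M$, and apply $\pi_a$ to the path with $a<0$ close to $0$. The new path avoids $\Sigma'$.

Suppose instead that the open set $Z$ lies in $\{x_1>0\}$. Let $Z'$ and $\Gamma$ be the projections of $Z$ and $\bar\Sigma$ to the $x'$ variables. Each set
\[
J(x')=\{x_1\ge0:(x_1,x')\in\mathcal M\setminus\Sigma'\}
\]
is an interval. For $x'\notin\Gamma$ it is empty or contains $0$, so $Z'\subset\Gamma$. For $x'\in\Gamma$ it is nonempty. Given $x'\in\overline{Z'}$, a small ball about a point of $J(x')\times\{x'\}$ therefore meets $J(y')\times\{y'\}\subset Z$ for some $y'\in Z'$. Hence $x'\in Z'$. So $Z'\subset\RR^{n-1}$ is nonempty, bounded, open and closed, which is impossible.

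Now take $\chi\in C_c^\infty(\mathcal M)$ equal to $1$ near $\Sigma'$. Cover $E$ by finitely many connected open sets that meet $\Xi$ and are relatively compact in $\mathcal M\setminus\Sigma'$. Let $Y$ be their union.
\end{proof}

\begin{lemma}\label{lem:ell}
Let $E,Y$ be as in Lemma~\ref{lem:geo}. Suppose that $\norm w_{L^2(Y)}\le1$ and
\[
\norm w_{L^2(Y\cap\Xi)}+\norm{(-\Delta+\rho^2)w}_{L^2(Y)}\le\eps\le1.
\]
Then $\norm w_{L^2(E)}+\norm{\nabla w}_{L^2(E)}\le C\eps^\theta$, with $C,\theta$ independent of $\rho\ge1$.
\end{lemma}

\begin{proof}
The resolvent $(-\Delta+\rho^2)^{-1}\colon L^2(\RR^n)\to H^1(\RR^n)$ has norm at most $1$. Subtracting a function of $H^1$ norm at most $\eps$, we may assume that $(-\Delta+\rho^2)w=0$ in $Y$. Then $e^{i\rho y}w(x)$ is harmonic on $Y\times(-1,1)$ and has the same modulus as $w$. Apply the three spheres inequality for harmonic functions along finitely many chains of balls (see \cite{ARRV}), followed by interior gradient estimates.
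\end{proof}

The third lemma says that each wave for $q_1$ is matched on $\Xi$ by a wave for $q_2$ of comparable size. It is the only step that needs real potentials.

\begin{lemma}\label{lem:transfer}
Let $q_1,q_2$ be real. For every $a_1\in L^2(U)$ with $\norm{a_1}\le1$, there is $a_2\in L^2(U)$ with $\norm{a_2}\le C$ and
\[
\norm{P_2(\cdot)a_2-P_1(\cdot)a_1}_{L^2((-T/2,T/2)\times\Xi)}\le C\sqrt s.
\]
\end{lemma}

\begin{proof}
For $g\in L^2((0,T/2)\times\Xi)$ let $W_jg=\int_0^{T/2}P_j(t)g(t)\,dt$. Since $A_j$ is self-adjoint, $(W_j^*a)(t)=\one_\Xi P_j(t)a$. The product formula for sines gives the Blagove\v s\v censki\u\i\ identity
\[
P_1(t)P_1(t')-P_2(t)P_2(t')=\tfrac12\big(I(t+t')-I(t-t')\big).
\]
By \eqref{eq:data} and Minkowski's inequality, $\norm{W_1^*W_1-W_2^*W_2}\le Cs$.

Put $g=(W_1^*W_1+s)^{-1}W_1^*a_1$ and $a_2=W_2g$. The spectral theorem gives $\norm g\le s^{-1/2}$ and $\norm{W_1g}\le1$. Therefore $\norm{a_2}^2\le1+Cs\norm g^2\le C$, and
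\[
W_2^*a_2-W_1^*a_1=(W_2^*W_2-W_1^*W_1)g-sg=O(\sqrt s).
\]
The estimate for negative times follows because $P_j$ is odd.
\end{proof}

\begin{proposition}\label{prop:real}
Let $q_1,q_2$ be real, let $T>T_*$, and let $\chi$ be as in Lemma~\ref{lem:geo}. Then $\mathcal N(\rho)\le Cs^\theta$ for $\rho_0\le\rho\le\abs{\log s}/(2T)$.
\end{proposition}

\begin{proof}
In this range $e^{\rho T}s\le\sqrt s$, and powers of $\rho$ can be absorbed by decreasing $\theta$. Let $f\in L^2(\Xi)$ with $\norm f\le1$, and put $y=(R_1-R_2)f$. Then $y$ lies in the domain of $A_2$ and solves $(-\Delta+\rho^2)y=0$ in $V$. We will modify $y$ near $\bar\Sigma$ so that it approximately solves $(A_2+\rho^2)y=0$ on all of $U$.

Comparing sources and Cauchy data shows that, for $t>0$,
\[
P_j(t)R_jf=\frac{\sinh\rho t}\rho R_jf-S_{q_j}\Big(\one_{t>0}\frac{\sinh\rho t}\rho f\Big).
\]
The last terms for $j=1,2$ differ by $O(e^{\rho T}s)$ in $L^2(\Omega)$. Apply Lemma~\ref{lem:transfer} to $a_1=R_1f$, and set $u(t)=P_2(t)(a_2-R_2f)$. This solves $(\Box+q_2)u=0$, is $O(1)$ in $L^2((-T,T)\times U)$, and satisfies
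\[
u=\frac{\sinh\rho t}\rho\,y+O(\sqrt s)\quad\text{in }L^2((-T/2,T/2)\times\Xi).
\]

Let $Z=\bar Y\cup\supp\chi$, and choose $\eta>0$ with $\max_Zd_U<t_0\coloneqq T/2-\eta$. Fix a kernel $\phi_0$ of width $\eta$ and put $v=\phi_0'*u$. Uniformly for $\abs t\le t_0$,
\[
v(t)=c_{\phi_0}\cosh(\rho t)\,y+O(\sqrt s)\quad\text{in }L^2(\Xi),
\]
and the second time derivative of the error is also $O(\sqrt s)$. So $z=v-\rho^{-2}\partial_t^2v$ solves $(\Box+q_2)z=0$, is $O(1)$ in $L^2((-t_0,t_0)\times U)$, and is $O(\sqrt s)$ in $L^2((-t_0,t_0)\times\Xi)$. Proposition~\ref{prop:uc} provides a kernel $\phi$ of width less than $t_0$ with $\norm{(\phi*z)(0)}_{L^2(Z)}\le Cs^\theta$.

Define $y_1=(\phi*v)(0)/(c_\phi c_{\phi_0})$. Since $(A_2+\rho^2)v=\rho^2z$ and $c_\phi c_{\phi_0}\ge1$,
\[
\norm{y_1}\le C,\qquad\norm{y_1-y}_{L^2(\Xi)}\le C\sqrt s,\qquad\norm{(A_2+\rho^2)y_1}_{L^2(Z)}\le Cs^\theta.
\]
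By Lemma~\ref{lem:ell}, $y_1-y$ and its gradient are $O(s^\theta)$ in $L^2(E)$. The function $y_2=y+\chi(y_1-y)$ lies in the domain of $A_2$, and
\[
(A_2+\rho^2)y_2=\chi(A_2+\rho^2)y_1-[\Delta,\chi](y_1-y)=O(s^\theta)\quad\text{in }L^2(U).
\]
Hence $\norm{y_2}\le Cs^\theta$, and so $\norm y_{L^2(E)}\le Cs^\theta$.

We have proved that $\norm{\one_E(R_1-R_2)\one_\Xi}\le Cs^\theta$. By symmetry, $(R_1-R_2)f$ is $O(s^\theta)$ in $L^2(\Xi)$ for every $f\in L^2(E)$ of norm $1$. This function is annihilated by $-\Delta+\rho^2$ in $Y$, so Lemma~\ref{lem:ell} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $T>T_0$, and choose $D$ with $\diam D+2\max_{\partial D}d_V<T$. The function $d_V$ is continuous where it is finite. Mollifying $\one_D$ on a small scale therefore gives a cut-off, and numbers $b,t_1$, with
\[
\diam E<b<t_1<T-2\max_Ed_V.
\]
For $\rho=\theta\abs{\log s}/t_1$, Propositions~\ref{prop:cgo} and~\ref{prop:complex} yield
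\[
\norm{q_1-q_2}_{H^\mu}\le C\rho^{-\delta}+Ce^{-(t_1-b)\rho}\le C\abs{\log s}^{-\delta}.
\]

If the potentials are real and $T>T_*$, use the cut-off from Lemma~\ref{lem:geo} and any $b>\diam E$. Let $\rho=c\abs{\log s}$ with $c=\min(1/(2T),\theta/(2b))$. Propositions~\ref{prop:cgo} and~\ref{prop:real} give
\[
\norm{q_1-q_2}_{H^\mu}\le C\rho^{-\delta}+Cs^{\theta/2}\le C\abs{\log s}^{-\delta}.\qedhere
\]
\end{proof}

\appendix
\section{Unique Continuation of Time Averages}

The following proposition is a variant of the low-frequency estimates of Laurent and L\'eautaud \cite{LL}, and its local step follows their method. We use compactly supported kernels, so that the averaged function is again an exact solution.

\begin{proposition}\label{prop:uc}
Let $Y\supset\Xi$ be open, $E\subset Y$ compact, $t_1\ge0$ and $t_0>t_1+\max_Ed_Y$. Let $M_0>0$ and let $\eta>0$ be small. There are $C,\theta>0$, and for each $\eps\in(0,1]$ a kernel $\phi$ of width $\eta$, with the following property. If $\norm q_{L^\infty(Y)}\le M_0$ and $u$ solves $(\Box+q)u=0$ in $\mathcal C=(-t_0,t_0)\times Y$ with
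\[
\norm u_{L^2(\mathcal C)}\le1,\qquad\norm u_{L^2((-t_0,t_0)\times\Xi)}\le\eps,
\]
then $\norm{(\phi*u)(t)}_{L^2(E)}\le C\eps^\theta$ for $\abs t\le t_1$.
\end{proposition}

We quote Tataru's Carleman estimate \cite{Ta}, together with the usual convexification of the weight; see \cite[\S2]{LL}. Let $\varphi$ be smooth and real near $X_0\in\RR^{1+n}$, with $\varphi=0$ and $\abs{\partial_t\varphi}<\abs{\nabla_x\varphi}$ at $X_0$. Then there are a real quadratic polynomial $\psi$ and constants $R,d,\epsilon_0,C,\tau_0>0$ with two properties. First, $\psi(X_0)=0$, and $\psi<0$ on $\{\varphi\le0\}\cap\overline{B_R(X_0)}\setminus\{X_0\}$. Second, $Q_\tau=e^{-\epsilon_0D_t^2/(2\tau)}e^{\tau\psi}$ satisfies
\begin{equation}\label{eq:carleman}
\tau^{3/2}\norm{Q_\tau w}\le C\norm{Q_\tau\Box w}+Ce^{-d\tau}\norm w_{H^2}
\end{equation}
for $\tau\ge\tau_0$ and all $w\in H^2$ with compact support in $B_R(X_0)$. The remainder is usually written with the weight $e^{\tau(\psi-d)}$ and powers of $\tau$. It takes the above form after decreasing $R$ and $d$, and both may be decreased further.

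\begin{proof}
Write $\eps=e^{-\lambda}$; only large $\lambda$ needs attention. Call an open set $N\Subset\mathcal C$ \emph{good} if for every small $\eta$ there are $C,c>0$ and kernels $\phi_\lambda$ of width $\eta$ such that $\norm{\phi_\lambda*u}_{L^2(N)}\le Ce^{-c\lambda}$ for all $q,u$ as in the statement. Let $\mathcal G$ be the union of the good sets. It contains $(-t_0,t_0)\times\Xi$.

\emph{Step 1: compact sets.} Let $Z\subset\mathcal G$ and $Z'\subset\mathcal C$ be compact. For every small $\eta$, there are kernels $\phi_\lambda$ of width $\eta$ such that $v=\phi_\lambda*u$ is $O(e^{-c\lambda})$ in $H^2$ near $Z$, and $O(1)$ in $H^2$ near $Z'$.

To see this, cover $Z$ by relatively compact open subsets of finitely many good sets. Convolve their kernels, taken narrow enough, with each other and with one fixed kernel. The fixed kernel controls the time derivatives. The equation $(\partial_t^2+\Delta)v=2\partial_t^2v+qv$ and elliptic regularity control the rest.

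It therefore suffices to show that $[-t_1,t_1]\times E\subset\mathcal G$.

\emph{Step 2: crossing a timelike surface.} Let $X_0\in\mathcal C$ and $\varphi$ be as above, and suppose that $\{\varphi>0\}\subset\mathcal G$ near $X_0$. We show that $X_0\in\mathcal G$. All balls in this step are centered at $X_0$.

Let $\varpi$ be the harmonic measure of the slit $[1,2]$ in $\{\abs z<3,\ \Re z>0\}\setminus[1,2]$. By Hopf's lemma there is an absolute constant $c_0>0$ with $\varpi(z)\ge c_0\Re z$ for $\abs z\le1$, $\Re z\ge0$. Put $\kappa=c_0d/10$. After decreasing $R$ and then $d$, the compact set
\[
Z=\big(\overline{B_R}\cap\{\psi\ge\kappa\}\big)\cup\big((\overline{B_R}\setminus B_{R/2})\cap\{\psi\ge-d\}\big)
\]
lies in $\mathcal G$. Take $v$ from Step 1 for $Z$ and $Z'=\overline{B_R}$. Let $w=\chi v$, where $\chi\in C_c^\infty(B_R)$ equals $1$ near $\overline{B_{R/2}}$.

Let $L=c_1\lambda$, with $c_1$ so small that $e^{3L(d+\sup_{B_R}\abs\psi)}e^{-c\lambda}\le1$. Since $Q_\tau$ commutes with $q(x)$, we can replace $\Box$ by $\Box+q$ in \eqref{eq:carleman} for large $\tau$. As $(\Box+q)w=[\Box,\chi]v$, the smallness of $v$ near $Z$ gives
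\[
\norm{Q_\tau w}\le Ce^{-d\tau},\qquad L\le\tau\le2L.
\]
The same smallness gives $\norm{e^{\zeta\psi}w}\le Ce^{\kappa\Re\zeta}$ for $\abs\zeta\le3L$, $\Re\zeta\ge0$.

Let $\Pi$ be the Fourier projection onto $\abs{D_t}\le\gamma L$, where $\gamma^2=d/\epsilon_0$. The entire $L^2$-valued function $H(\zeta)=\Pi(e^{\zeta\psi}w)$ is $O(1)$ on $i\RR$. For $\tau\in[L,2L]$ it satisfies
\[
\norm{H(\tau)}\le e^{dL/2}\norm{Q_\tau w}\le Ce^{-dL/2}.
\]
The maximum principle bounds the subharmonic function $\log\norm{e^{-\kappa\zeta}H(\zeta)}$ by $C-\frac12dL\,\varpi(\zeta/L)$. Thus
\begin{equation}\label{eq:H}
\norm{H(\zeta)}\le Ce^{-4\kappa\Re\zeta},\qquad\abs\zeta\le L,\quad\Re\zeta\ge0.
\end{equation}

Let $g$ be the centered Gaussian density of variance $2\kappa/L$. For $\abs a\le2\kappa$,
\[
\Pi\big(g(\psi-a)w\big)=\frac1{2\pi i}\int_{i\RR}e^{\kappa\zeta^2/L-a\zeta}H(\zeta)\,d\zeta.
\]
Replace the segment $[-iL,iL]$ by the right semicircle $\abs\zeta=L$. There $\Re(\kappa\zeta^2/L-a\zeta)\le4\kappa\Re\zeta-\kappa L$, so by \eqref{eq:H} the whole integral is $O(Le^{-\kappa L})$. Integrating in $a$, we obtain
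\[
\norm{\Pi(\Theta w)}\le Ce^{-c\lambda},\qquad\Theta=\int_{-2\kappa}^{2\kappa}g(\psi-a)\,da.
\]
Here $0\le\Theta\le1$, and $\Theta=1+O(e^{-c\lambda})$ where $\abs\psi\le\kappa$.

Finally, let $\tilde\phi$ be the $j$-fold convolution of the uniform probability density on $[-\eta/j,\eta/j]$, where $j=\lfloor\eta\gamma L/e\rfloor$. Its Fourier transform is bounded by $1$, and by $(j/(\eta\gamma L))^j\le e^{-j}$ outside $[-\gamma L,\gamma L]$. Hence $\norm{\tilde\phi*(\Theta w)}\le Ce^{-c\lambda}$.

Choose $r>0$, independently of $\eta$, with $B_{2r}\subset B_{R/2}\cap\{\abs\psi\le\kappa\}$. Then $\Theta w=v+O(e^{-c\lambda})$ in $L^2(B_{2r})$. For $\eta\le r$ this gives $\norm{\tilde\phi*\phi_\lambda*u}_{L^2(B_r)}\le Ce^{-c\lambda}$. Since $\tilde\phi*\phi_\lambda$ is a kernel of width $2\eta$, the ball $B_r$ is good.

\emph{Step 3: propagation along a segment.} Suppose that $[x,y]\subset Y$ is a segment of length $\ell$, and that $[t'-b,t'+b]\times\{x\}\subset\mathcal G$ for some $b>\ell$. We claim that $(t',y)\in\mathcal G$.

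Choose coordinates with $t'=0$ in which the segment runs from $0$ to $\ell e_1$. Take $\alpha<1$ and $a>0$ with $\ell+a<\alpha b$, and set
\[
\Phi=x_1+\big(\alpha^2t^2+k^2\abs{x'}^2+a^2\big)^{1/2},\qquad Z=\{x_1\ge0,\ \Phi\le\ell+a\}.
\]
For large $k$, the compact set $Z$ lies in $\mathcal C$, and $Z\cap\{x_1=0\}\subset\mathcal G$. If $Z\setminus\mathcal G$ were nonempty, $\Phi$ would attain its minimum over this set at a point $X_0$ with $x_1>0$. Since $\abs{\partial_t\Phi}\le\alpha<1\le\abs{\nabla_x\Phi}$, Step 2 applies to $\varphi=\Phi(X_0)-\Phi$ and gives $X_0\in\mathcal G$, a contradiction. So $(0,\ell e_1)\in Z\subset\mathcal G$.

Repeating this along polygonal paths from $\Xi$ shows that $\mathcal G$ contains every $(t,x)$ with $\abs t+d_Y(x)<t_0$. In particular it contains $[-t_1,t_1]\times E$.
\end{proof}

\end{document}
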